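\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\p}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cEnd}{\mathcal E nd}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\len}{length}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conjecture}{Conjecture}

\begin{document}

\title[Linkage and the Buchweitz--Greuel--Schreyer bound]{Linkage and the Buchweitz--Greuel--Schreyer bound for ACM bundles on hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a non-split arithmetically Cohen--Macaulay bundle on a smooth hypersurface of dimension $n\ge3$. The Buchweitz--Greuel--Schreyer conjecture predicts that the matrix factorization of $E$ has size at least $2^{\lfloor (n+1)/2\rfloor}$. We prove this bound up to a factor determined by the colength and the even linkage class of the annihilator of $H^2_*(\cEnd\, E)$. The exact bound follows when the annihilator is licci, when it has deviation at most two, and, within any even linkage class, when its colength is large. There is no restriction on the degree, the characteristic or the stability of $E$.
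\end{abstract}
\maketitle

\section{Introduction}

Let $X\subset\p^{n+1}$ be a smooth hypersurface of degree $d\ge2$ and dimension $n\ge3$, and let $S$ be the homogeneous coordinate ring of $\p^{n+1}$. For a sheaf $\mathcal F$ on $X$, write $H^i_*(\mathcal F)$ for the $S$-module $\bigoplus_{t\in\Z}H^i(X,\mathcal F(t))$. Throughout,
$$e=\left\lfloor \frac{n-1}{2}\right\rfloor .$$

\begin{definition}
A vector bundle $E$ on $X$ is \emph{arithmetically Cohen--Macaulay} (ACM) if $H^i_*(E)=0$ for $0<i<n$. It is \emph{split} if it is a direct sum of line bundles.
\end{definition}

On projective space the two notions agree, by a theorem of Horrocks \cite{Hor}. On $X$ they differ, but non-split ACM bundles are expected to be very large.

\begin{conjecture}[Buchweitz, Greuel and Schreyer \cite{BGS}]
A non-split ACM bundle on $X$ has rank at least $2^e$.
\end{conjecture}

Let $m(E)$ be the minimal number of generators of $H^0_*(E)$. This is the size of the matrix factorization attached to $E$. It equals $\rank E+\rank G$, where $G$ is the first syzygy bundle of $E$, and $G$ is a non-split ACM bundle whenever $E$ is. So the conjecture has the following consequence, which we call its \emph{matrix form}:
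\begin{equation}\label{matrixform}
m(E)\ \ge\ 2^{e+1}\quad\text{for every non-split ACM bundle }E .
\end{equation}

The earlier work closest to ours restricts the rank, the resolution or the equation.
\begin{enumerate}
\item ACM bundles of rank $2$ split when $n\ge5$ (see \cite{Kle}, \cite{MRR}).
\item Tripathi proved that those of rank $3$ split, first for $n\ge7$ \cite{T1} and later for $n\ge5$ \cite{T2}.
\item For Ulrich bundles, Lopez, Raychaudhury and Takahashi \cite{LRT} give a lower bound linear in $n$. Dhillon, Ramanathan and Visscher \cite{DRV} prove the conjectured bound for Ulrich bundles when $d$ is even and the characteristic is zero.
\item Erman \cite{Erm} treats equations $\sum a_ib_i$ whose factors have sufficiently large collective strength.
\end{enumerate}

We study the problem through an ideal attached to the bundle:
$$I(E)=\ann_S H^2_*(\cEnd\, E).$$
If $E$ is ACM and non-split, this ideal is primary to the irrelevant ideal $\m$. For an $\m$-primary ideal $I=(g_1,\dots,g_s)$, with Koszul homology modules $H_i(g)$, put
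\begin{equation}\label{defs}
\ell(I)=\len S/I,\qquad \kappa(I)=2^{\,n+2-s}\sum_i\len H_i(g),\qquad \Delta(I)=\kappa(I)-\ell(I).
\end{equation}
These numbers do not depend on the generators. The number $\Delta(I)$ depends only on the even linkage class of $I$. Invariants of this kind are due to Huneke \cite{Hun}. Our main result is an inequality valid for all non-split ACM bundles.

\begin{theorem}\label{thm_intro}
Let $E$ be a non-split ACM bundle on $X$ and let $I=I(E)$. Then
$$m(E)\ \ge\ 2^{e+1}\sqrt{\frac{\ell(I)}{\ell(I)+\Delta(I)}}\ .$$
\end{theorem}

An ideal is \emph{licci} if it lies in the linkage class of a complete intersection. The \emph{deviation} of an $\m$-primary ideal is its minimal number of generators minus $n+2$.

\begin{theorem}[Corollaries \ref{cor_1} and \ref{cor_2}]\label{result_main}
Let $E$ be a non-split ACM bundle on $X$ and let $I=I(E)$. Then $m(E)\ge2^{e+1}$ in each of the following cases:
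\begin{enumerate}
\item $I$ is licci;
\item $I$ has deviation at most $2$;
\item $\ell(I)\ge 2^e\Delta(I)$.
\end{enumerate}
In general, if $I$ has deviation $\sigma$, then $m(E)\ge 2^{e+1}\binom{n+1+\sigma}{\sigma}^{-1/2}$.
\end{theorem}

The bound $2^{e+1}$ is attained in every dimension. By (3), the counterexamples to \eqref{matrixform} whose annihilators lie in a given even linkage class have annihilators of bounded colength, uniformly over all hypersurfaces of all degrees in $\p^{n+1}$.

These results fall short of the conjecture in two ways. First, we have no useful bound on $\Delta(I)/\ell(I)$ for an arbitrary bundle. Second, they concern the matrix form. In cases (1)--(3) they show that at least one of $E$ and $G$ has rank $\ge 2^e$, but for $E$ itself they give only $\rank E\ge2^{e+1}/d$.

The proof computes the length of the homology of a tensor product exactly, and then bounds it by a rank times a length. This scheme comes from Walker's proof of the total rank conjecture \cite{Wal}; see also VandeBogert \cite{Van}. Those proofs use the tensor square of a complex. We tensor instead with the Koszul complex on all the generators of the annihilator. This needs neither a nonzero Euler characteristic nor a free flag, and the complexes that arise from matrix factorizations need not come with either.

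\section{Preliminaries}

The ground field is algebraically closed, of any characteristic. Let $f$ be the equation of $X$ and put $R=S/(f)$. Let $E$ be a non-split ACM bundle. Then $M=H^0_*(E)$ is a non-free maximal Cohen--Macaulay $R$-module. It has a minimal resolution
$$0\to F_1\xrightarrow{\ \varphi\ }F_0\to M\to0$$
by free $S$-modules of rank $m=m(E)$, and there is a map $\psi:F_0\to F_1$ with $\varphi\psi=f$ and $\psi\varphi=f$ \cite{Eis}. We suppress all twists. Up to a scalar, $\det\varphi=f^{\rank E}$. Since the entries of $\varphi$ lie in $\m$, this gives $m\le d\cdot\rank E$.

Regard $F=F_0\oplus F_1$ as $\Z/2$-graded, and let $D$ be the odd endomorphism with components $\varphi$ and $\psi$. For homogeneous endomorphisms, write $[a,b]=ab-(-1)^{|a||b|}ba$. As $D^2=f$ is central,
$$A=\bigl(\End_S(F),\ [D,-]\bigr)$$
is a $\Z/2$-graded complex of free $S$-modules, of total rank $4m^2$.

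The even homology $H^{\rm ev}(A)$ is the ring of endomorphisms of $M$ modulo those that factor through free $R$-modules. For $i>0$, the module $\Ext^i_R(M,M)$ is isomorphic to $H^{\rm ev}(A)$ if $i$ is even and to $H^{\rm odd}(A)$ if $i$ is odd (see \cite{Eis}, \cite{Buc}). The module $M$ has depth $n+1$ and is locally free away from $\m$, so $\Ext^i_R(M,M)\cong H^i_*(\cEnd\, E)$ for $0<i<n$. Hence
\begin{equation}\label{ident}
H^{\rm ev}(A)\cong H^2_*(\cEnd\, E),\qquad H^{\rm odd}(A)\cong H^1_*(\cEnd\, E).
\end{equation}
Both modules have finite length, and the first is nonzero because $M$ is not free.

Since $H^{\rm ev}(A)$ is an $S$-algebra, its annihilator $I=I(E)$ is the annihilator of its unit. Thus $I$ is $\m$-primary and $S/I$ embeds in $H^{\rm ev}(A)$. For each $g\in I$ there is an odd element $u\in A$ with $[D,u]=g$. Left multiplication by $u$ is then a null-homotopy for multiplication by $g$ on $A$.

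When $n$ is odd, Serre duality shows that $H^1_*(\cEnd\, E)$ has the same length as $H^{n-1}_*(\cEnd\, E)\cong H^{\rm ev}(A)$. Write $h(C)$ for the length of the total homology of a complex $C$. We have shown that
\begin{equation}\label{parity}
h(A)\ge\ell(I)\ \text{ if $n$ is even},\qquad h(A)\ge2\ell(I)\ \text{ if $n$ is odd}.
\end{equation}

From now on we work over $P=S_\m$, a regular local ring of dimension $c=n+2$. Localizing changes none of the lengths above, and the definitions \eqref{defs} apply to every $\m$-primary ideal of $P$. Adjoining a redundant generator replaces a Koszul complex $K$ by $K\oplus K[1]$. Comparing two generating sets with their union therefore shows that $\kappa(I)$ is well defined.

Two $\m$-primary ideals $I,J$ of $P$ are \emph{directly linked} if $I=\fa:J$ and $J=\fa:I$ for some ideal $\fa$ generated by a regular sequence of length $c$. Chains of direct links define linkage classes, and chains of even length define even linkage classes. Links are not required to be homogeneous.

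\section{Proof of the main results}

\begin{lemma}\label{koszul}
Let $C$ be a $\Z/2$-graded complex of free $P$-modules of finite total rank $r$. Let $I$ be an $\m$-primary ideal whose elements act null-homotopically on $C$. Then
$$r\,\kappa(I)\ \ge\ 2^c\,h(C).$$
If equality holds, the differential of $C$ vanishes modulo $I$.
\end{lemma}

\begin{proof}
Let $K$ be the Koszul complex on generators $g_1,\dots,g_s$ of $I$. We regard $K\otimes C$ as $\Z/2$-graded.

The cone of a null-homotopic endomorphism of $C$ is isomorphic to $C\oplus C[1]$, and $I$ again acts null-homotopically on this sum. Taking the generators one at a time, we see that $K\otimes C$ is a direct sum of $2^s$ copies of $C$ and its shift. So
\begin{equation}\label{exact}
h(K\otimes C)=2^s\,h(C).
\end{equation}

Let $B_i\subset Z_i\subset K_i$ be the boundaries and cycles of $K$. The subcomplexes
$$\cdots\subset\ K_{>i}\oplus B_i\ \subset\ K_{>i}\oplus Z_i\ \subset\ K_{>i-1}\oplus B_{i-1}\ \subset\cdots$$
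form a finite filtration of $K$. Its successive quotients are of two kinds: the modules $H_i(g)$ with zero differential, and the contractible complexes $K_i/Z_i\xrightarrow{\sim}B_{i-1}$.

Since $C$ is free, tensoring gives a finite filtration of $K\otimes C$. The contractible quotients remain contractible. The complex $H_i(g)\otimes C$ has total length $r\cdot\len H_i(g)$. The homology exact sequences now give
\begin{equation}\label{upper}
h(K\otimes C)\ \le\ \sum_i h\bigl(H_i(g)\otimes C\bigr)\ \le\ r\sum_i\len H_i(g)\ =\ r\,2^{s-c}\kappa(I).
\end{equation}
Comparing with \eqref{exact} proves the inequality. If equality holds, every complex $H_i(g)\otimes C$ has zero differential. For $i=0$ this complex is $C/IC$.
\end{proof}

The next lemma is a form of Huneke's result on numerical invariants of liaison classes \cite{Hun}. We include a proof of the statement that we need.

\begin{lemma}\label{link}
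If two $\m$-primary ideals $I,I'$ of $P$ are evenly linked, then $\Delta(I)=\Delta(I')$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\mathbf a=a_1,\dots,a_{c-1}$ be a regular sequence in $I$, let $T=P/(\mathbf a)$, and let $y\in\m$ be a nonzerodivisor on $T$. We claim that
\begin{equation}\label{basic}
\Delta\bigl((\mathbf a)+yI\bigr)=\Delta(I).
\end{equation}

Write $I=(\mathbf a,w_1,\dots,w_t)$. The Koszul homology of the two ideals is computed by $K(w;T)$ and $K(yw;T)$. These complexes have the same underlying modules, and the second differential is $y$ times the first. So they have the same cycles. If $B_i$ denotes the boundaries of the first, then the boundaries of the second are $yB_i$. Thus
$$\len H_i(yw;T)-\len H_i(w;T)=\len B_i/yB_i .$$

The ring $T$ is Cohen--Macaulay of dimension one. The complex $K(w;T)$ is split exact at each minimal prime of $T$, so $B_i$ is free of rank $\binom{t-1}{i}$ there. Also $y$ is a nonzerodivisor on $B_i$. The associativity formula for multiplicities gives
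$$\len B_i/yB_i=\binom{t-1}{i}\len T/yT .$$
Both ideals have been given $c-1+t$ generators, so the factor in front of the sum in \eqref{defs} is $2^{1-t}$. Summing over $i$ shows that $\kappa$ increases by $\len T/yT$. The case $i=0$ shows that $\ell$ increases by the same amount. This proves \eqref{basic}.

\emph{Step 2.} It is enough to treat a double link. So let $I=\fa:J$ and $I'=\fa':J$, where $\fa$ and $\fa'$ are generated by regular sequences of length $c$ in the $\m$-primary ideal $J$.

Suppose first that $\fa=(\mathbf a,b)$ and $\fa'=(\mathbf a,b')$. Put $T=P/(\mathbf a)$, and let $L$ be the set of elements $z$ of the total ring of fractions of $T$ with $zJ\subset T$. The elements $b,b'\in J$ are nonzerodivisors on $T$, so $IT=bL$ and $I'T=b'L$. Hence
$$(\mathbf a)+b'I=(\mathbf a)+bI'.$$
Applying \eqref{basic} to each side gives $\Delta(I)=\Delta(I')$.

\emph{Step 3.} In general, suppose that the sequences generating $\fa$ and $\fa'$ agree in their first $j<c$ entries. Delete entry $j+1$ from each. By prime avoidance there is an element $z\in\m J$ that is a nonzerodivisor modulo both shortened sequences. Insert $z$ as entry $j+1$ of both.

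By Nakayama's lemma, neither new sequence generates $J$, because $J$ needs at least $c$ generators. So both new colon ideals are proper, and hence $\m$-primary. By Step 2 the replacement changes neither value of $\Delta$. The sequences now agree in $j+1$ entries, and we finish by induction.
\end{proof}

We can now prove Theorem \ref{thm_intro}, in a slightly stronger form.

\begin{theorem}\label{thm_main}
Let $E$ be a non-split ACM bundle on $X$ and let $I=I(E)$. Then
$$m(E)^2\ \ge\ 2^n\,\frac{\len H^1_*(\cEnd\, E)+\len H^2_*(\cEnd\, E)}{\ell(I)+\Delta(I)}\ \ge\ 4^{e+1}\,\frac{\ell(I)}{\ell(I)+\Delta(I)},$$
and $\Delta(I)$ depends only on the even linkage class of $I$.
\end{theorem}

\begin{proof}
By Section 2, Lemma \ref{koszul} applies to $C=A$ with $r=4m(E)^2$ and $c=n+2$. It gives $m(E)^2\kappa(I)\ge2^nh(A)$. By \eqref{ident}, this is the first inequality. The number $4^{e+1}$ equals $2^n$ for even $n$ and $2^{n+1}$ for odd $n$, so the second inequality follows from \eqref{parity}. The last assertion is Lemma \ref{link}.
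\end{proof}

\begin{corollary}\label{cor_1}
We have $m(E)\ge2^{e+1}$ if $I=I(E)$ is licci, or has deviation at most $2$, or satisfies $\ell(I)\ge2^e\Delta(I)$.
\end{corollary}

\begin{proof}
We show that $\Delta(I)=0$ in the first two cases.

A complete intersection $(a_1,\dots,a_c)$ has $\Delta=0$. It is directly linked to itself by $(a_1^2,a_2,\dots,a_c)$. So every licci ideal is evenly linked to a complete intersection, and Lemma \ref{link} applies.

Suppose that $I$ has $c+\sigma$ generators, with $\sigma=1$ or $2$. Then $H_i(g)=0$ for $i>\sigma$. The module $H_\sigma(g)\cong\Ext^c_P(P/I,P)$ has length $\ell(I)$, by local duality. The Euler characteristic of the Koszul complex is zero, because the number of generators exceeds $\dim P$. The lengths of the Koszul homology modules are therefore $\ell(I),\ell(I)$ for $\sigma=1$, and $\ell(I),2\ell(I),\ell(I)$ for $\sigma=2$. In both cases $\kappa(I)=\ell(I)$.

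It remains to treat the third case. Put $q=2^{e+1}$, so that $\Delta(I)/\ell(I)\le2/q$. We have
$$(1+2/q)(1-1/q)^2=1-3/q^2+2/q^3<1 .$$
Theorem \ref{thm_main} then gives $m(E)^2\ge q^2/(1+2/q)>(q-1)^2$. As $m(E)$ is an integer, $m(E)\ge q$.
\end{proof}

\begin{corollary}\label{cor_2}
If $I=I(E)$ has deviation $\sigma$, then
$$m(E)\ \ge\ 2^{e+1}\binom{n+1+\sigma}{\sigma}^{-1/2}.$$
In particular, $m(E)\ge2^{n/2-o(n)}$ whenever $\sigma=o(n)$, uniformly in $d$.
\end{corollary}

\begin{proof}
The residue field is infinite, so we can write $I=\fq+(w_1,\dots,w_\sigma)$ with $\fq$ a reduction of $I$ generated by a regular sequence of length $c$. The Koszul homology of $I$ is that of $K(w;P/\fq)$, a complex of total length $2^\sigma\ell(\fq)$. So $\kappa(I)\le\ell(\fq)$.

The Brian\c{c}on--Skoda theorem of Lipman and Sathaye \cite{LS} says that, in a regular local ring, an ideal with $c$ generators contains the integral closure of its $c$-th power. Hence $I^c\subset\fq$. Filter $P/\fq$ by the powers of $I$. The successive quotients are $P/I$-modules, generated by the monomials in $w$ of degree less than $c$. There are $\binom{c-1+\sigma}{\sigma}$ such monomials, so
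$$\kappa(I)\le\binom{n+1+\sigma}{\sigma}\ell(I).$$
Now apply Theorem \ref{thm_main}.
\end{proof}

Equality in \eqref{matrixform} is very restrictive for the ideals in the first two cases of Corollary \ref{cor_1}.

\begin{corollary}\label{cor_3}
Let $I=I(E)$, and suppose that $\Delta(I)=0$ and $m(E)=2^{e+1}$. Then $I$ is generated by the entries of $\varphi$ and $\psi$. It is a complete intersection if $n$ is even, and has deviation at most one if $n$ is odd.
\end{corollary}

\begin{proof}
Equality holds in Lemma \ref{koszul} for $C=A$, so $[D,-]$ vanishes modulo $I$. Applying it to the projection onto $F_0$ shows that all entries of $D$ lie in $I$. Conversely, each $g\in I$ has the form $[D,u]$, so it lies in the ideal generated by those entries.

Let $g_1,\dots,g_s$ be minimal generators of $I$. Write $D=\sum_jg_jD_j$ and $g_i=[u_i,D]$, with all $D_j$ and $u_i$ odd. Then $\sum_jg_j([u_i,D_j]-\delta_{ij})=0$. By minimality of the generators,
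$$[u_i,D_j]\equiv\delta_{ij}\pmod{\m}.$$
So, modulo $\m$, the odd derivation $[u_i,-]$ acts as follows on a product $D_{j_1}\cdots D_{j_p}$ with $j_1<\dots<j_p$. If $D_i$ occurs, it deletes that factor, up to sign. Otherwise it kills the product.

These $2^s$ products are linearly independent modulo $\m$. Indeed, given a nontrivial relation, choose a longest product in it and apply the derivations for all its indices. Only its coefficient survives, which is a contradiction. Therefore $2^s\le4m(E)^2=2^{2e+4}$. Finally, $2e+4$ equals $n+2$ for even $n$ and $n+3$ for odd $n$.
\end{proof}

\textit{Remark:} The bound in Corollary \ref{cor_1} is sharp. Suppose that $f=\sum_{i=1}^{e+2}a_ib_i$, with $a_i,b_i$ forms of positive degree. For example, the Fermat polynomial of any degree $d\geq 2$ not divisible by the characteristic has this form. The tensor product of the factorizations $(a_i,b_i)$ defines a non-split ACM bundle $E$ with $m(E)=2^{e+1}$. Here $I(E)$ is generated by the $2e+4$ forms $a_i,b_i$, so it has deviation at most one.

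\begin{thebibliography}{99}

\bibitem{Buc} R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem{BGS} R.-O. Buchweitz, G.-M. Greuel and F.-O. Schreyer, \emph{Cohen--Macaulay modules on hypersurface singularities II}, Invent. Math. 88 (1987), 165--182.

\bibitem{DRV} A. Dhillon, B. Ramanathan and J. Visscher, \emph{A K-theory obstruction to ranks of Ulrich bundles}, arXiv:2612.10140.

\bibitem{Eis} D. Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980), 35--64.

\bibitem{Erm} D. Erman, \emph{Matrix factorizations of generic polynomials}, arXiv:2112.08864.

\bibitem{Hor} G. Horrocks, \emph{Vector bundles on the punctured spectrum of a local ring}, Proc. London Math. Soc. (3) 14 (1964), 689--713.

\bibitem{Hun} C. Huneke, \emph{Numerical invariants of liaison classes}, Invent. Math. 75 (1984), 301--325.

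\bibitem{Kle} H. Kleppe, \emph{Deformation of schemes defined by vanishing of Pfaffians}, J. Algebra 53 (1978), 84--92.

\bibitem{LS} J. Lipman and A. Sathaye, \emph{Jacobian ideals and a theorem of Brian\c{c}on--Skoda}, Michigan Math. J. 28 (1981), 199--222.

\bibitem{LRT} A. F. Lopez, D. Raychaudhury and Y. Takahashi, \emph{A linear lower bound on the Ulrich complexity of hypersurfaces}, arXiv:2607.03944.

\bibitem{MRR} N. Mohan Kumar, A. P. Rao and G. V. Ravindra, \emph{Arithmetically Cohen--Macaulay bundles on hypersurfaces}, Comment. Math. Helv. 82 (2007), 829--843.

\bibitem{T1} A. Tripathi, \emph{Splitting of low rank ACM bundles on hypersurfaces of high dimension}, arXiv preprint, 2013.

\bibitem{T2} A. Tripathi, \emph{Rank 3 arithmetically Cohen--Macaulay bundles over hypersurfaces}, J. Algebra 478 (2017), 1--11.

\bibitem{Van} K. VandeBogert, \emph{Carlsson's conjecture and the generalized total rank conjecture in characteristic two}, arXiv:2607.22844.

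\bibitem{Wal} M. E. Walker, \emph{Total Betti numbers of modules of finite projective dimension}, Ann. of Math. (2) 186 (2017), 641--646.

\end{thebibliography}

\end{document}
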